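\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\Prob}{\mathsf{P}}
\begin{document}
\title{Long-time statistics of alignment in randomly forced MHD shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periods of constant sign of the velocity--magnetic field correlation $C$
are studied analytically in an MHD shell model with white-in-time forcing.
When both fields are stirred and magnetic helicity is injected at any nonzero
rate, the stationary statistics is proved to be non-Poissonian. Outside phases
that occupy an arbitrarily small fraction of time, the logarithmically binned
pdf of the periods lies between two multiples of $\Delta t^{-3/2}$, up to a time
proportional to the magnetic Reynolds number $Rm$. Longer periods are
exponentially rare. At unit magnetic Prandtl number, $C$ has plateaus
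arbitrarily close to $\pm1$ whose length is also proportional to $Rm$.
The bounds are uniform in $Rm$ and in the number of shells, and they extend to
Galerkin truncations of the three-dimensional MHD equations. For a force acting
on the velocity alone, the exact prefactor is obtained near a force-free state.
\end{abstract}

Large-scale properties of a turbulent conducting fluid often persist for many
turnover times and then change at irregular instants. The polarity of a
planetary magnetic field is the best known example. Another is the sign of the
correlation between velocity and magnetic field. The intervals between such
changes are frequently found to follow a power law. The evidence, however, comes
from finite records, which cannot tell what the exponent becomes at large
Reynolds numbers or where the law ends. Here we address both questions for the
velocity--magnetic field correlation in randomly forced flows, without any
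closure or assumption about the cascade.

We work with the shell model of Frick and Sokoloff \cite{FS}; see \cite{PSF}
for a review. Complex amplitudes $U_n$ and $B_n$ are attached to the wave
numbers $k_n=2^n$, $0\le n\le N$, and are zero for other $n$. With
$X_{j,l}=U_jU_l-B_jB_l$ and $W_{j,l}=U_jB_l-B_jU_l$, they obey
\begin{align}
(d_t+Re^{-1}k_n^2)U_n&=ik_n\bigl\{X_{n+1,n+2}-\tfrac14X_{n-1,n+1}
 -\tfrac18X_{n-2,n-1}\bigr\}^*+f_n, \label{u}\\
(d_t+Rm^{-1}k_n^2)B_n&=\frac{ik_n}{6}\bigl\{W_{n+1,n+2}+W_{n-1,n+1}
 +W_{n-2,n-1}\bigr\}^*+g_n. \label{b}
\end{align}
The magnetic Prandtl number $Pr_m=Rm/Re$ is arbitrary but fixed. The nonlinear
terms conserve the energy, the cross helicity and the magnetic helicity,
\[
E=|U|^2+|B|^2,\qquad H_C=\sum_n\Re(U_nB_n^*),\qquad
H_B=\sum_n(-1)^nk_n^{-1}|B_n|^2,
\]
where $|U|^2=\sum_n|U_n|^2$. The correlation parameter is $C=2H_C/E$. An
\emph{epoch} is a maximal time interval on which $C\ne0$.

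A constant force drives this model to strongly aligned states \cite{GC}, whereas
a random force makes it wander between the two signs of alignment \cite{Giul}.
Frick, Boffetta, Giuliani, Lozhkin and Sokoloff \cite{FBGLS} held $|U_0|$ fixed
and observed long plateaus near $C=\pm1$. From 2832 reversals they fitted a pdf
proportional to $\Delta t^{-1.7}$ for the epoch length. Power-law waiting times
were later reported for the magnetic dipole in truncated ideal MHD, where
magnetic helicity favors long memory \cite{Dm}, and for the large-scale
circulation in laboratory turbulence \cite{HPF}. The random drift of cross
helicity under a stochastic force was noted in \cite{Hein}. These waiting-time
laws are empirical, and we know of no proof of such a law that is uniform in the
Reynolds numbers.

The closest rigorous results concern distributions at a single time. Kuksin and
Shirikyan \cite{KS,Sh} used balance relations and local times to control the
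laws of conserved quantities uniformly in the viscosity. Abe, Jeong, Pasqualotto
and Sato \cite{Abe} applied this method to magnetic relaxation equations and
showed that helicity injection makes the non-resistive limit nontrivial. We
borrow their scaling and their use of balance relations. The exponent $3/2$ is
that of L\'evy's law for Brownian excursions \cite{Levy,RY}. With white forcing
it is to be expected as $\Delta t\to0$ at fixed $Rm$. The difficulty is to carry
it beyond the turnover time, because the dissipation of $H_C$ need not be small
and may come in bursts correlated with the reversals.

We take $f_n=\sigma_n\dot w_n$ and $g_n=\rho_n\dot w'_n$, where the real and
imaginary parts of all $w_n,w'_n$ are independent standard Wiener processes.
Units are chosen so that energy is injected at unit rate. We assume
\begin{equation}
2\sum_n(\sigma_n^2+\rho_n^2)=1,\qquad |\xi|\ge\xi_0,\qquad
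\sigma_n,\rho_n\ge s_n, \label{force}
\end{equation}
where $\xi=2\sum_n(-1)^n\rho_n^2/k_n$ is the injection rate of magnetic
helicity. The number $\xi_0>0$ may be arbitrarily small, and the nonincreasing
sequence $s_n>0$ may decay arbitrarily fast. Below, $c$ and $K$ denote positive
constants that depend on $Pr_m$, $\xi_0$, $(s_n)$ and on any parameter shown as
an index. They \emph{never depend on $Rm$ or $N$}.

The noise is nondegenerate and the powers of $E$ are Lyapunov functions. Hence
there is a unique stationary state, which is ergodic and has finite moments
\cite{Kh}. Let $r(\Delta t)$ be the mean number, per unit time, of epochs longer
than $\Delta t$. Let $r_h(\Delta t)$ count those among them that begin in the
\emph{helical phase}
\[
\Omega_h=\{\,|H_B|\ge h\,Rm,\ \ E\le Rm/h\,\}.
\]

\medskip
\noindent\textbf{Theorem 1.} \emph{Under (\ref{force}) the stationary state has
the following properties.}

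(i) \emph{The probability of $\Omega_h$ tends to $1$ as $h\to0$, uniformly in
$Rm$ and $N$.}

(ii) \emph{There are constants $h_0,c>0$ such that, for $0<h\le h_0$ and
$0<\Delta t\le c\,Rm$,}
\begin{equation}
\frac{c}{\sqrt{Rm\,\Delta t}}\le r_h(\Delta t)\le
\frac{K_h}{\sqrt{Rm\,\Delta t}}. \label{law}
\end{equation}

(iii) \emph{For every $\Delta t>0$,
$r(\Delta t)\le K\Delta t^{-1}\exp(-c\,\Delta t/Rm)$.}

(iv) \emph{If $Pr_m=1$ and $\varepsilon>0$, then with probability at least
$c_\varepsilon$ one has $C>1-\varepsilon$ throughout
$[0,c_\varepsilon Rm]$. The same holds for $-C$.}
\medskip

To read (\ref{law}) as a pdf, use bins $(\Delta t,\Lambda\Delta t]$ with
$\Lambda=(2K_h/c)^2$. The rate of helical epochs in a bin is then between two
multiples of $(Rm\,\Delta t)^{-1/2}$. At resolution $\Delta t_0$ their binned
density is therefore between two multiples of
$\Delta t_0^{1/2}\Delta t^{-3/2}$, over a range that grows linearly with $Rm$.
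By (iii), no wider range is possible.

The non-Poissonian character follows for \emph{all} epochs, since $r\ge r_h$.
At unit resolution their mean length is at most $1/r(1)$, while their mean
square length is at least $(c\,Rm)^2r(c\,Rm)/r(1)$. For large $Rm$ this gives
\[
\overline{\Delta t^2}\big/\,\overline{\Delta t}^{\,2}\ge c\,Rm^{1/2},
\]
whereas the ratio is at most $2$ for Poissonian reversals.

The proof rests on the balance of the three invariants; the standard results of
stochastic calculus that we use are in \cite{RY}. We measure time in units of
$Rm$ and the fields in units of $Rm^{1/2}$, so that
$\Omega_h=\{|H_B|\ge h,\ E\le1/h\}$. Then $Rm$ multiplies only the nonlinear
terms, and It\^o's formula gives
\begin{equation}
\begin{gathered}
dE=(1-D)\,dt+dM_E,\qquad dH_C=-D_C\,dt+dM_C,\\
dH_B=(\xi-D_H)\,dt+dM_H.
\end{gathered} \label{bal}
\end{equation}
The dissipation rates are
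\begin{gather*}
D=2\sum k_n^2(Pr_m|U_n|^2+|B_n|^2),\qquad
D_C=(1+Pr_m)\sum k_n^2\Re(U_nB_n^*),\\
D_H=2\sum(-1)^nk_n|B_n|^2 .
\end{gather*}
The martingales $M_E,M_C,M_H$ have variance rates
\begin{gather*}
q_E=4\sum(\sigma_n^2|U_n|^2+\rho_n^2|B_n|^2),\qquad
q_C=\sum(\sigma_n^2|B_n|^2+\rho_n^2|U_n|^2),\\
q_H=4\sum\rho_n^2k_n^{-2}|B_n|^2,
\end{gather*}
so that $q_E,q_H\le2E$ and $q_C\le E/2$. Let $\Pi$ be the projection on the
shells $n\le m$, and let $E_{>m}$ be the energy of the other shells. With
$\gamma=2\min(1,Pr_m)$ and $p=(1+Pr_m)/(4\sqrt{Pr_m})$ we have
\begin{equation}
\gamma E\le D,\qquad \gamma k_m^2E_{>m}\le D,\qquad |D_C|\le pD,\qquad
D_H^2\le2D|B|^2. \label{ineq}
\end{equation}
In the stationary state $\langle D\rangle=1$, so all three drifts in
(\ref{bal}) have bounded mean modulus.

To prove (i), we first show that the energy is seldom small. Take a smooth
$\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on
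$[2,\infty)$. For $e>0$ the drift of $H_B\,\chi(E/e)$ has zero mean. It consists
of $(\xi-D_H)\chi$ and of terms containing derivatives of $\chi$. The latter
vanish unless $e<E<2e$, and they are bounded by $K(1+D)$ because $|H_B|\le E$.
Since $\langle\chi|D_H|\rangle\le2\sqrt e$ by (\ref{ineq}),
\[
\xi_0\,\Prob(E\le e)\le2\sqrt e+K\langle(1+D)\mathbf 1_{e<E<2e}\rangle .
\]
Summing over $e=2^{-1},\dots,2^{-J}$ gives $\Prob(E\le2^{-J})\le K/J$.

Next apply It\^o's formula to a function of $H_C$, or of $H_B$, with second
derivative $\mathbf 1_{[-y,y]}$ and slope at most $y$ in modulus. Stationarity
yields
\begin{equation}
\langle q_C\mathbf 1_{|H_C|\le y}\rangle\le Ky,\qquad
\langle q_H\mathbf 1_{|H_B|\le y}\rangle\le Ky. \label{occ}
\end{equation}
Given $\delta>0$, choose $e$ so that $A=\{D\le1/\delta,\ E\ge e\}$ has
probability at least $1-2\delta$. For large $m$ we have $E_{>m}\le e/2$ on $A$,
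and hence $q_C\ge s_m^2e/2$ there. By (\ref{occ}) there is $y>0$ such that
$A'=A\cap\{|H_C|>y\}$ has probability at least $1-3\delta$. On $A'$,
\[
E\le1/(\gamma\delta),\qquad |B|^2\ge H_C^2/E\ge\gamma\delta y^2 .
\]
For a larger $m$ it follows that
$q_H\ge4s_m^2k_m^{-2}|\Pi B|^2\ge c_\delta$ on $A'$. The second bound in
(\ref{occ}) now gives $\Prob(\Omega_h)\ge1-4\delta$ for small $h$. This proves
(i). We fix $h_0$ with $\Prob(\Omega_{2h_0})\ge1/2$.

To count epochs we need a form of L\'evy's law that tolerates an arbitrary
drift. Let $dY=v\,dt+dM$, where $M$ is a continuous martingale with variance
rate $q$. Let $\theta$ be a bounded stopping time, and put
\[
V=\int_0^\theta|v|\,dt,\qquad Q=\int_0^\theta q\,dt,\qquad
L=|Y(\theta)|-|Y(0)|-\int_0^\theta\sgn Y\,dY .
\]
Here $\sgn0=0$, and $L$ is the local time of $Y$ at zero. The \emph{size} $S$ of
an epoch of $Y$ is the integral of $q$ over it. Fix $1<\lambda\le2$ and a smooth
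nondecreasing $\psi$, equal to $0$ on $[0,1]$ and to $1$ on $[\lambda,\infty)$.
Let $\Sigma_\alpha$ be the sum of $\psi(S/\alpha)$ over the epochs with both
ends in $[0,\theta]$.

\medskip
\noindent\textbf{Lemma.} \emph{Suppose that $V$ and $Q$ have finite means. There
are constants $K_\psi$ and
$c_\psi\in[\sqrt{2/(\pi\lambda)},\sqrt{2/\pi}\,]$, depending only on $\psi$,
such that for every $\alpha>0$}
\begin{equation}
\bigl|\sqrt\alpha\,\Sigma_\alpha-c_\psi L-I_\alpha\bigr|
\le K_\psi V+2\sqrt\alpha, \label{count}
\end{equation}
\emph{where $\langle I_\alpha\rangle=0$ and
$\langle I_\alpha^2\rangle\le
K_\psi\sqrt\alpha\,(\langle V\rangle+\langle Q\rangle^{1/2})$.}
\medskip

Indeed, for $x,a\ge0$ define
\[
\phi(x,a)=\psi(a)+\int_0^\infty\psi'(a+s)\,
\mathrm{erf}\bigl(x/\sqrt{2s}\bigr)\,ds .
\]
Then $0\le\phi\le1$ and $\phi(0,a)=\psi(a)$. An integration by parts gives
$\phi_a+\frac12\phi_{xx}=0$ for $x>0$. Only $s\le2$ contributes, so
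\[
0\le\phi_x=\sqrt{2/\pi}\int_0^\infty\psi'(a+s)s^{-1/2}e^{-x^2/(2s)}ds
\le K_\psi e^{-x^2/4}.
\]
The number $c_\psi=\phi_x(0,0)$ lies in the stated interval. Let $a(t)$ be the
integral of $q$ since the last zero of $Y$, or since time $0$ if there is none.
Inside an epoch, $\Phi=\sqrt\alpha\,\phi(|Y|/\sqrt\alpha,a/\alpha)$ satisfies
$d\Phi=\phi_x\sgn Y\,dY$.

Integrate this relation, in each epoch, from the first time $|Y|=\epsilon$ to
the end of the epoch. An epoch already in progress at time $0$ is taken from
that time, and everything is stopped at $\theta$. As $\epsilon\to0$ these
intervals exhaust $\{Y\ne0\}$, so the sum of the integrals tends in probability
to $\int_0^\theta\phi_x\sgn Y\,dY$. The same construction applied to $|Y|$ shows
that $\epsilon$ times the number of intervals tends to $L$.

The values of $a$ at the left ends tend to zero uniformly, because only finitely
many epochs exceed any given size. Each left end therefore contributes
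$\epsilon(c_\psi+o(1))$, and together they give $c_\psi L$. The right ends give
$\sqrt\alpha\,\Sigma_\alpha$. The two incomplete epochs add at most
$2\sqrt\alpha$ in modulus. This is (\ref{count}) with
$I_\alpha=\int_0^\theta\phi_x\sgn Y\,dM$. Finally, apply It\^o's formula to the
even function with second derivative $e^{-Y^2/(2\alpha)}$, whose slope is at
most $\sqrt{\pi\alpha/2}$. The result is
\[
\Bigl\langle\int_0^\theta e^{-Y^2/(2\alpha)}q\,dt\Bigr\rangle\le
\sqrt{2\pi\alpha}\,\bigl(2\langle V\rangle+\langle Q\rangle^{1/2}\bigr),
\]
which bounds $\langle I_\alpha^2\rangle$ and proves the Lemma.

For the rest of the proof of Theorem 1 we take $Y=H_C$ and $\lambda=2$. In the
stationary state with $\theta=T$ we have
$\langle L\rangle\le\langle V\rangle\le pT$. Averaging (\ref{count}) and letting
$T\to\infty$ shows that epochs of size at least $2\alpha$ occur at a rate at
most $K/\sqrt\alpha$. On $\Omega_{h/2}$, taking $k_m\ge8/h^2$, we have
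\[
q_C\ge s_m^2|\Pi B|^2\ge s_m^2(|H_B|-E/k_m)\ge s_m^2h/4=:c_h .
\]
An epoch that begins in $\Omega_h$ and lasts longer than $\tau$ thus has size at
least $c_h\tau$, unless the state leaves $\Omega_{h/2}$ during it.

Such exits have a bounded rate. Let $\zeta$ be a smooth compactly supported
function of $(E,H_B)$ with values in $[0,1]$, equal to $1$ on $\Omega_h$ and to
$0$ outside $\Omega_{h/2}$. Its drift is bounded by $K_h(1+D)$. Put $j(t)=1$
from each time $\zeta$ reaches $1$ until it next reaches $0$, and $j(t)=0$
otherwise. The number of passages completed in $[0,T]$ is at most
$-\int_0^Tj\,d\zeta$, whose mean is at most $K_hT$. Hence
$r_h(\tau)\le K_h(\tau^{-1/2}+1)$, which is the upper bound in (ii).

For the lower bound, the local time must outweigh the dissipation term in
(\ref{count}) with a probability that does not vanish as $Rm\to\infty$. We
obtain this by biasing the noise. Suppose that a feedback force $u$, supported
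on $n\le m$ and with $|u|\le u_0$, is added to the velocity equation during a
time $T$. Primes will refer to the biased process. By Girsanov's theorem its law
has a density with respect to the original one, with mean square at most
$\exp(u_0^2T/s_m^2)$. The Cauchy--Schwarz inequality gives, for any event $A$ up
to time $T$,
\begin{equation}
\Prob(A)\ge\Prob'(A)^2\exp(-u_0^2T/s_m^2). \label{gir}
\end{equation}

We choose
\begin{equation}
u=-\kappa\,\sgn(H_C)\,\Pi B\;\mathbf 1_{E\le R},\qquad
k_m^2\ge2\kappa/\gamma . \label{fb}
\end{equation}
This force pushes $H_C$ towards zero and does not enter the balance of $H_B$.
When it is on, it adds at most
$-2\kappa|H_C|+\kappa E_{>m}\le D/2$ to the drift of $E$. Thus, however large
$\kappa$ is,
\begin{equation}
dE\le(1-D/2)\,dt+dM'_E . \label{en}
\end{equation}
The occupation formula gives $\int\mathbf 1_{H_C=0}\,q_C\,dt=0$, and hence also
$\int\mathbf 1_{H_C=0}|\Pi B|^2dt=0$. Moreover
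$\kappa|\Pi B|^2\ge\kappa|B|^2-D/2$. On paths with $E\le R$ up to time $\theta$,
the definition of $L$ therefore yields
\begin{equation}
L\ge\kappa\int_0^\theta|B|^2dt-\bigl(p+\tfrac12\bigr)\int_0^\theta D\,dt
-|H_C(0)|-\int_0^\theta\sgn H_C\,dM'_C . \label{loc}
\end{equation}
The first term can be made large while the others stay bounded.

Start from any state in $\Omega_{2h_0}$ and put $R=1/h_0$. Let $\theta$ be the
smaller of $\delta\le1$ and the first time at which $|H_B|=h_0$ or $E=R$. By
(\ref{en}), $\langle\int_0^\theta D\,dt\rangle'\le K$. Then (\ref{ineq}) gives
$\langle\int_0^\theta|D_H|\,dt\rangle'\le K\sqrt\delta$. By Doob's inequality,
the maximal moduli of the three martingales on $[0,\theta]$ also have means at
most $K\sqrt\delta$. Stopping before $\delta$ requires $E$ to rise by at least
$1/(2h_0)$, or $H_B$ to change by at least $h_0$. Consequently
\begin{equation}
\Prob'(\theta<\delta)\le K\sqrt\delta, \label{exit}
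\end{equation}
with $K$ independent of $\kappa$. Fix $\delta$ so that this is at most $1/4$.

With $\Prob'$-probability at least $1/2$ we now have $\theta=\delta$, while $V$
and the last three terms of (\ref{loc}) are bounded by a constant independent of
$\kappa$. On this event the first term is at least $\kappa h_0\delta$. For a
large fixed $\kappa$ it follows that $c_\psi L-K_\psi V\ge1$ there. By
(\ref{gir}), the last inequality has probability at least some $c_0>0$ for the
\emph{unbiased} process.

For that process $\langle V\rangle,\langle Q\rangle\le K$. Hence, for all
$\alpha$ below a constant, $\Prob(|I_\alpha|>1/4)\le c_0/2$ and
$2\sqrt\alpha\le1/4$. By (\ref{count}), $\Sigma_\alpha\ge1/(2\sqrt\alpha)$ with
probability at least $c_0/2$. Every epoch contributing to $\Sigma_\alpha$ begins
in $\Omega_{h_0}$. It lasts longer than $2h_0\alpha$, because
$q_C\le1/(2h_0)$ up to time $\theta$. Averaging over the stationary initial
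state, we find
\[
\delta\,r_{h_0}(2h_0\alpha)\ge c_0/(8\sqrt\alpha).
\]
Since $r_h\ge r_{h_0}$ for $h\le h_0$, this completes the proof of (ii).

The same feedback gives the cutoff (iii). Start from any state with
$E\le4/\gamma$. By (\ref{ineq}) and (\ref{en}), $\langle E(t)\rangle'\le6/\gamma$
for all $t$, $\kappa$ and $R$. The helicity balance then gives
\[
\Bigl\langle\Bigl|\xi T-\int_0^TD_H\,dt\Bigr|\Bigr\rangle'\le K(1+\sqrt T).
\]
Fix $T\ge\gamma^{-1}\ln2$ so large that $\int_0^T|D_H|\,dt\ge\xi_0T/2$ with
$\Prob'$-probability at least $3/4$. The quantities $\sup_{t\le T}E$,
$\int_0^TD\,dt$ and $|\int_0^T\sgn H_C\,dM'_C|$ have means bounded independently
of $\kappa$ and $R$. Fix $R$ so that all three are below $R$ with
$\Prob'$-probability at least $3/4$.

On the intersection of these two events, (\ref{ineq}) gives
$\int_0^T|B|^2dt\ge\xi_0^2T^2/(8R)$. For large $\kappa$, (\ref{loc}) with
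$\theta=T$ gives $L>0$, which is possible only if $H_C$ vanishes somewhere. By
(\ref{gir}), the unbiased process has a zero of $H_C$ in $[0,T]$ with
probability at least some $c_1>0$.

We conclude with a standard Lyapunov argument \cite{HM}. From any initial state,
$\langle E(T)\rangle\le E(0)/2+1/\gamma$. Put $\beta=c_1\gamma/2$. The mean of
$1+\beta E(T)$, restricted to paths without a zero, is at most
\[
1-\tfrac12c_1+\tfrac12\beta E(0)\quad\text{if }E(0)\le4/\gamma,
\qquad 1+\tfrac34\beta E(0)\quad\text{otherwise}.
\]
In both cases it is at most $(1-c)(1+\beta E(0))$. By iteration, the stationary
probability of no zero in $[0,\tau]$ is at most $Ke^{-c\tau}$. This probability
equals $\int_\tau^\infty r(s)\,ds\ge\tau\,r(2\tau)$, and (iii) follows.

For the plateaus (iv), note that $p=1/2$ when $Pr_m=1$. Fix $0<\mu<1$ and put
$F=E-2\mu H_C$, so that $(1-\mu)E\le F\le2E$. Start in $\Omega_{2h_0}$. Let
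$\theta$ be the smaller of $\delta$ and the first time at which $|H_B|=h_0$ or
$F=2/h_0$. Until $\theta$ apply the bounded feedback $u=-\kappa\Pi(U-\mu B)$.
Then
\[
dF\le\bigl[1-(1-\mu)D-2\kappa|\Pi(U-\mu B)|^2\bigr]dt+dM'_E-2\mu\,dM'_C .
\]
The argument for (\ref{exit}) applies with a constant $K_\mu$ independent of
$\kappa$ and $m$. In addition,
\[
\Bigl\langle\int_0^\theta|U-\mu B|^2dt\Bigr\rangle'\le
K_\mu(\kappa^{-1}+k_m^{-2}).
\]
Choose $\delta$ small, and then $\kappa$ and $m$ large. With
$\Prob'$-probability at least $1/2$, we have $\theta=\delta$ and
$|U-\mu B|^2\le(1-\mu)/h_0$ during at least half of $[0,\delta]$. At those times
\[
|U-B|^2\le2|U-\mu B|^2+2(1-\mu)^2E\le z:=6(1-\mu)/h_0 .
\]

By (\ref{gir}) and stationarity, the set
$\{|U-B|^2\le z,\ |H_B|\ge h_0,\ F\le2/h_0\}$ has stationary probability at
least $c_\mu$. Without feedback, the drifts of $F$ and of $|U-B|^2=E-2H_C$ are
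at most $1$. Starting from this set, the argument for (\ref{exit}) thus shows
that $|U-B|^2\le2z$, $|H_B|\ge h_0/2$ and $F\le4/h_0$ during a time $c_\mu$,
with probability at least $1/2$. Throughout that time
\[
1-C=|U-B|^2/E\le24(1-\mu)/h_0^2,
\]
which is below $\varepsilon$ for $\mu$ close to $1$. Replacing $B$ by $-B$ gives
the other sign. Theorem 1 is proved.

Two extensions come with the proof. First, for given $h$ and $\varepsilon$,
parts (ii)--(iv) use the bounds $s_n$ only on a finite number of shells,
independent of $Rm$ and $N$. They remain true, for every stationary state, if
the smaller scales are not forced at all.

Second, the nonlinear terms entered only through the three conservation laws.
Consider the incompressible MHD equations in a three-dimensional periodic cube,
with zero mean fields and any spherical Galerkin cutoff. The truncation
conserves $E$, $H_C$ and $H_B$ \cite{FPLM}. Expand the fields in helical waves
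\cite{Wal}, ordered by wave number $1=k_0\le k_1\le\dots$, and replace $(-1)^n$
by the sign of the helicity of the $n$th wave. Then (\ref{bal}) and
(\ref{ineq}) are unchanged. \emph{Theorem 1 therefore holds for the truncated
MHD equations, with constants independent of the resolution.}

We now return to the shell model and to the original units, and let the force
act on the velocity only, as in \cite{FBGLS}. Magnetic helicity is then supplied
by the initial state. Near the force-free state of least energy \cite{Wol}, for
which $E=H_B$, the law holds for all epochs and with an exact prefactor.

\medskip
\noindent\textbf{Theorem 2.} \emph{Replace (\ref{force}) by $\rho_n=0$,
$2\sum\sigma_n^2=1$ and $\sigma_0\ge s_0>0$. Suppose that initially $H_C=0$,
$H_B=\mathcal H>0$ and $E-H_B\le T$. Let $\mathcal N(\Delta t)$ be the number of
epochs longer than $\Delta t$ completed in $[0,T]$. If $\Delta t/T$, $T/Rm$ and
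$T/\mathcal H$ tend to zero, at any relative rates and for any $N$, then}
\begin{equation}
\sqrt{\frac{\pi\Delta t}{2T}}\;\mathcal N(\Delta t)-L\longrightarrow0
\quad\text{in probability}. \label{sharp}
\end{equation}
\emph{The random variable $L$ does not depend on $\Delta t$, and it converges in
law to the modulus of a standard Gaussian.}
\medskip

In a single run at resolution $\Delta t_0$, the fraction of epochs longer than
$\Delta t$ is thus asymptotically $(\Delta t_0/\Delta t)^{1/2}$. This is the
tail of the density $\frac12\Delta t_0^{1/2}\Delta t^{-3/2}$.

For the proof, measure time in units of $T$ and the fields in units of
$T^{1/2}$. The dissipation rates acquire the factor $\eta=T/Rm\to0$, and the
initial helicity becomes $b^2=\mathcal H/T\to\infty$. The invariant
\[
G=E-H_B=|U|^2+\sum_{n\ge1}\omega_n|B_n|^2,\qquad
\omega_n=1-(-1)^nk_n^{-1}\in[\tfrac34,\tfrac32],
\]
controls every amplitude except $B_0$. It satisfies $dG=(1-D_G)\,dt+dM_E$, where
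\[
D_G=2\eta\Bigl(Pr_m\sum_nk_n^2|U_n|^2+\sum_{n\ge1}\omega_nk_n^2|B_n|^2\Bigr).
\]
Since $G(0)\le1$ and $q_E\le2G$, both $\sup_{t\le1}G$ and $\int_0^1D_G\,dt$ have
bounded means. Separating the shell $n=0$ from the others gives
\begin{gather*}
d_tH_B=-2\eta H_B+O(D_G),\qquad |B_0|^2=H_B+O(G),\\
q_C=\sigma_0^2|B_0|^2+O(G),\qquad |D_C|\le K(\eta|B_0|\sqrt G+D_G).
\end{gather*}

Apply the Lemma to $Y=H_C/(\sigma_0b)$ with $\theta=1$. The preceding relations
show that $\langle\sup_{t\le1}|q-1|\rangle\to0$ and
$\langle V\rangle\le K(\eta+b^{-1})\to0$. Hence $\int_0^t\sgn Y\,dY$ converges
in law to Brownian motion. By Skorokhod's lemma
$L=\sup_{t\le1}(-\int_0^t\sgn Y\,dY)$, and the reflection principle gives its
limiting law.

Put $\tau=\Delta t/T$. With probability tending to one,
$\lambda^{-1}\le q\le\lambda$ on $[0,1]$, and then
$\Sigma_{\lambda\tau}\le\mathcal N\le\Sigma_{\tau/\lambda^2}$. By (\ref{count}),
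\[
\lambda^{-1}L-o(1)\le\sqrt{\pi\tau/2}\;\mathcal N\le\lambda L+o(1),
\]
where the errors vanish in probability. Letting $\lambda\downarrow1$ proves
(\ref{sharp}).

To summarize, non-Poissonian alternation, a power-law range and long plateaus of
alignment, observed numerically in \cite{FBGLS}, have been proved for random
helical forcing, the plateaus at $Pr_m=1$. In the helical phases the exponent is
$3/2$, and the range ends at the resistive time. Two questions remain open. The
deterministic forcing of \cite{FBGLS} is not covered, so the value $1.7$ is
neither derived nor excluded for it. Also, the upper bound in (\ref{law}) does
not count the epochs that begin outside $\Omega_h$. Those phases occupy little
time but might contain many short epochs. Under the forcing (\ref{force}) they
are the only possible source of a steeper slope over a range that grows with
$Rm$.

This mechanism differs from that of the usual reversal models. In the Rikitake
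system \cite{Rik} reversals come from low-dimensional chaos, and in the shell
model of Benzi and Pinton \cite{BP} they are jumps between two imposed
large-scale equilibria. Here the three conservation laws and a memoryless force
suffice. Geomagnetic reversals are also clustered and non-Poissonian \cite{Car},
but the quantity studied here is the cross helicity rather than the dipole
moment, so the connection remains an analogy.

\end{document}
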